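\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\K}{\mathcal K}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Tr}{\operatorname{Tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[KMS Dirichlet forms without modular eigenvectors]{KMS Dirichlet forms without modular eigenvectors and a L\'evy--Khintchine formula on type III$_1$ factors}
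\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cipriani and Zegarlinski attached a conservative completely Dirichlet form to each eigenvector of the modular operator of a faithful normal state on a von Neumann algebra $M$. We remove the eigenvector hypothesis. Every vector of $L^2(M)$, or of any correspondence over $M$, defines a closable form on the analytic vectors. Its closure is a conservative completely Dirichlet form, and is the only extension of this kind. For eigenvectors one recovers the original forms, which turn out to be always GNS symmetric. The forms arising from vectors are characterized by an upper bound. On a type III$_1$ factor we determine all conservative completely Dirichlet forms which are finite on the analytic vectors: each is given by a vector and by a L\'evy measure along the modular flow. This formula can fail on the type I$_\infty$ factor.
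\end{abstract}
\maketitle

\section{Introduction and description of the results}

Let $\omega_0$ be a faithful normal state on a von Neumann algebra $M$, with cyclic vector $\xi_0\in L^2_+(M)$, modular operator $\Delta$ and modular group $\sigma$. The conservative completely Dirichlet forms on $L^2(M)$ are the quadratic forms of the KMS symmetric quantum Markov semigroups \cite{Cip,GL}. Those which are invariant under the modular group correspond to closable derivations compatible with it. This is due to Cipriani and Sauvageot for traces \cite{CiS} and to Wirth in general \cite{W1,W2}.

Cipriani and Zegarlinski gave an explicit construction with unbounded coefficients. They start from a closed operator $Y$ affiliated to $M$, with $\xi_0\in D(Y)\cap D(Y^*)$, and from the closure $\E^\lambda_Y$ of
\begin{equation}\label{CZ}
\xi\mapsto\|d\xi\|^2+\|dJ\xi\|^2,\qquad d:=\lambda Y-\lambda^{-1}JY^*J,\quad\lambda>0 .
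\end{equation}
By \cite[Theorem 2.5]{CZ}, this is a conservative completely Dirichlet form if and only if $\Delta^{1/2}Y\xi_0=\lambda^2Y\xi_0$. Its domain contains $M_0\xi_0$, where $M_0$ is the algebra of entire analytic elements; we call these the analytic vectors. The eigenvector condition is a serious restriction. On a type III$_1$ factor with separable predual a generic state has trivial centralizer \cite{MV}. Then the only eigenvectors are the multiples of $\xi_0$, and they give the zero form.

Park's earlier construction \cite{P1,P2} needs no eigenvector. It averages the squared commutator with a bounded analytic coefficient along the modular flow. Versions with unbounded coefficients are known under additional hypotheses \cite{BK,BRS}. The work closest to ours is that of Vernooij and Wirth \cite{VW1,VW2}. They characterize the bounded forms in terms of derivations, and show that on type I factors these are the sums of Park's forms with weight $2/\cosh 2\pi s$. They also represent each unbounded form by a derivation, and prove that the analytic vectors in its domain are a core.

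Here we show that no condition on the coefficient is needed, and we prove converse statements. To an arbitrary vector $\zeta$ of an arbitrary correspondence over $M$ we associate, using Park's weight, the form
\begin{equation}\label{intro}
\Delta^{1/4}x\xi_0\mapsto\int_\R\bigl(\|\partial\sigma_s(x)\|^2+\|\partial\sigma_s(x^*)\|^2\bigr)\frac{2\,ds}{\cosh2\pi s},\qquad x\in M_0,
\end{equation}
where $\partial x=\sigma_{-i/4}(x)\zeta-\zeta\sigma_{i/4}(x)$.

In Section 2 we prove that \eqref{intro} is closable, and that its closure $\E_\zeta$ is the unique conservative completely Dirichlet form extending it (Theorem \ref{construction}). This applies to $\zeta=\Delta^{1/4}Y\xi_0$ for every $Y$ as above, and it gives back $\E_Y^\lambda$ when $Y\xi_0$ is an eigenvector. It follows that $\E^\lambda_Y$ depends only on $Y\xi_0$, and that it is GNS symmetric without the core hypothesis of \cite[Theorem 2.6]{CZ}. On a factor these are the only GNS symmetric forms among the $\E_\zeta$, $\zeta\in L^2(M)$ (Theorem \ref{GNS}).

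In Section 3 we characterize the forms $\E_\zeta$, on any $M$, by an upper bound involving one normal functional (Theorem \ref{inner}). The bound is satisfied by all bounded forms.

Sections 4 and 5 concern type III$_1$ factors. There we describe all conservative completely Dirichlet forms whose domain contains the analytic vectors. They are exactly the closures of \eqref{intro} when one allows in $\partial$ an additional term built from the increments $r^{-1}(\Delta^{ir}-1)$ of the modular flow (Theorem \ref{LK}). No modular invariance, separability or amenability is assumed. Two examples show that the additional term is necessary and that the statement is false for some states on the type I$_\infty$ factor. We do not address this question for the remaining types.

The preparatory Section 4 is related to Connes' bicentralizer problem. That problem was solved by Houdayer and Marrakchi \cite{HM}; other proofs are in \cite{O2} and, by Poisson boundary methods, in \cite{Zh}. Relative versions are in \cite{Mar,O1}. Lemma \ref{nikishin} and Proposition \ref{scalar} together restate the triviality of the bicentralizer, and Theorem \ref{modular} is a counterpart for correspondences of the relative statement. We claim no priority for these facts, but we prove them directly in the form we need. The Appendix contains a criterion for normality.

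\section{Dirichlet forms associated to vectors of correspondences}

We work in the standard form $(M,L^2(M),L^2_+(M),J)$ \cite{Haa}. Inner products are linear in the second variable. A \emph{correspondence} is a Hilbert space with commuting normal unital left and right actions of $M$, and we write $[a,\zeta]:=a\zeta-\zeta a$. The space $L^2(M)$ is a correspondence with $\xi a:=Ja^*J\xi$, and $\Delta^{1/2}a\xi_0=\xi_0a$.

The algebra $M_0$ of all entire analytic elements is a Fr\'echet space for the norms $\sup_{|\Im z|\le k}\|\sigma_z(x)\|$. Let $i_0(a):=\Delta^{1/4}a\xi_0$ be the symmetric embedding of $M$. For $x\in M_0$ put
\[
x_L:=\sigma_{-i/4}(x),\qquad x_R:=\sigma_{i/4}(x),\qquad\text{so that}\qquad i_0(x)=x_L\xi_0=\xi_0x_R .
\]
For $h\in L^1(\R)$ let $\sigma_h:=\int h(s)\sigma_s\,ds$ and $\hat h(p):=\int h(s)e^{ips}ds$. Thus $\sigma_h(a)\xi_0=\hat h(\ln\Delta)a\xi_0$. Let $g_n(s):=\sqrt{n/\pi}\,e^{-ns^2}$ and $g:=g_1$. The map $\sigma_{g_n}$ is continuous from $M$ to $M_0$, and $\sigma_{g_n}(a)\to a$ $*$-strongly.

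As in \cite{VW2}, \emph{quantum Dirichlet form} is short for conservative completely Dirichlet form. By \cite{Cip}, this is a closed, densely defined, nonnegative form $(\E,\F)$, extended by $+\infty$ outside $\F$, such that
\[
\E[\xi_0]=0,\qquad \E\circ J=\E,\qquad \E[|\xi|]\le\E[\xi]\quad\text{for }\xi=J\xi,
\]
and such that the same holds for the ampliations $[\xi_{jk}]\mapsto\sum\E[\xi_{jk}]$ over $(M\otimes M_n(\C),\omega_0\otimes{\rm tr}_n)$. Its semigroup satisfies $T_t\circ i_0=i_0\circ S_t$, where the maps $S_t$ on $M$ are normal, unital, completely positive and preserve $\omega_0$. The bounded forms $\E^t[\xi]:=t^{-1}(\xi|\xi-T_t\xi)$ increase to $\E$ as $t\downarrow0$. A countable sum of quantum Dirichlet forms is again one if it is densely defined.

The probability density $f(s):=2/\cosh2\pi s$ satisfies
\begin{equation}\label{harnack}
f(s-u)\le e^{2\pi|u|}f(s).
\end{equation}
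For $F$ entire and bounded on $|\Im z|\le1/4$, the Poisson formula for this strip reads
\begin{equation}\label{poisson}
\int_\R\bigl(F(s+i/4)+F(s-i/4)\bigr)f(s)\,ds=2F(0).
\end{equation}

\subsection{Construction and uniqueness}
For a finite positive measure $m$ on $\R$, let $\HH_m$ be the correspondence $L^2(\R,m;L^2(M))$ with actions $(a\Theta b)(r):=\sigma_r(a)\Theta(r)b$.

\begin{defn}
A \emph{L\'evy datum} $(m,\zeta)$ consists of a finite positive measure $m$ on $[-1,1]$ and a vector $\zeta$ of a correspondence $\HH\supseteq\HH_m$. For $x\in M_0$ we set
\[
\partial_\zeta x:=x_L\zeta-\zeta x_R,\qquad(\partial_mx)(r):=\frac{\Delta^{ir}-1}{r}\,i_0(x),\qquad\partial:=\partial_m+\partial_\zeta,
\]
where the quotient means $i\ln\Delta$ at $r=0$. On $i_0(M_0)$ we define
\[
\tilde\E_{m,\zeta}[i_0(x)]:=\int_\R\bigl(\|\partial\sigma_s(x)\|^2+\|\partial\sigma_s(x^*)\|^2\bigr)f(s)\,ds .
\]
If $m=0$, the correspondence is arbitrary and we write $\tilde\E_\zeta$.
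\end{defn}

We have $\|\Delta^{1/2}i_0(x)\|=\|x_L^*\xi_0\|$, $\|\Delta^{-1/2}i_0(x)\|=\|\xi_0x_R^*\|$ and $|p|\le e^{p/2}+e^{-p/2}$. Hence
\begin{equation}\label{bound}
\|\partial x\|\le\bigl(m(\R)^{1/2}+\|\zeta\|\bigr)\bigl(\|x_L\|+\|x_R\|\bigr),
\end{equation}
and the integral is finite. For $m=0$, expand the squares and apply \eqref{poisson} to $F(z):=(\zeta\sigma_{\bar z}(x)|\sigma_z(x)\zeta)$. The cross terms for $x$ and $x^*$ are $-2\Re F(s-i/4)$ and $-2\Re F(s+i/4)$. We obtain
\begin{equation}\label{expand}
\tilde\E_\zeta[i_0(x)]=\ell(x_L^*x_L)+\ell(x_Rx_R^*)-4\Re(\zeta x|x\zeta),
\end{equation}
where $\ell\in M_*^+$ is given by $\ell(a):=(\zeta|\sigma_f(a)\zeta)+(\zeta|\zeta\sigma_f(a))$.

Part ii) of the next lemma is due to Vernooij and Wirth \cite{VW2}, and i) is a form of the $\mathcal V$-transform identity of \cite{VW1}. We include the short proofs.

\begin{lem}\label{core}
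Let $(\E,\F)$ be a quantum Dirichlet form.

\noindent i) For each $t>0$ there is a unit vector $\zeta_t$ of a correspondence such that
\begin{equation}\label{stine}
(\zeta_tb|a\zeta_t)=(i_0(b)|T_ti_0(a)),\qquad a,b\in M,
\end{equation}
and $\E^t=\tilde\E_{\zeta_t/(2\sqrt t)}$ on $i_0(M_0)$.

\noindent ii) $\F\cap i_0(M_0)$ is a form core.

\noindent iii) If $i_0(M_0)\subseteq\F$, then $i_0:M_0\to\F$ is continuous for the form norm.
\end{lem}

\begin{proof}
i) Take $\zeta_t:=1\otimes\xi_0$ in the Stinespring correspondence $M\otimes_{S_t}L^2(M)$. Then $(\zeta_tb|a\zeta_t)=(\xi_0b|S_t(a)\xi_0)$, which is \eqref{stine}. For $\xi=i_0(x)$ this gives
\[
\|\partial_{\zeta_t}x\|^2=2\Re\bigl(\Delta^{-1/4}\xi\,\big|\,(1-T_t)\Delta^{1/4}\xi\bigr).
\]
By \eqref{poisson} with $F(z):=(\Delta^{i\bar z}\xi|(1-T_t)\Delta^{iz}\xi)$, we get $\int\|\partial_{\zeta_t}\sigma_s(x)\|^2f(s)ds=2t\E^t[\xi]$. The term with $x^*$ has the same value, since $T_t$ commutes with $J$.

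ii) By i) and \eqref{harnack}, $\E^t[\Delta^{iu}\xi]\le e^{2\pi|u|}\E^t[\xi]$ on $i_0(M_0)$, hence on $L^2(M)$. Integrating and letting $t\downarrow0$, we find that $G_n:=\hat g_n(\ln\Delta)$ satisfies $\E[G_n\xi]\le c_n^2\E[\xi]$, where $c_n:=\int g_n(u)e^{\pi|u|}du\to1$. As $G_n\xi\to\xi$ in $L^2(M)$, the convergence holds in the form norm for $\xi\in\F$. Now $\bigcup_{t>0}T_ti_0(M)\subseteq\F\cap i_0(M)$ is dense in $\F$, and $G_ni_0(M)\subseteq i_0(M_0)$.

iii) This follows from the Closed Graph Theorem.
\end{proof}

We call a vector $\zeta$ of a correspondence \emph{bounded} if $\|a\zeta\|\le C\|a\xi_0\|$ and $\|\zeta a\|\le C\|\xi_0a\|$ for some $C$ and all $a\in M$.

\begin{lem}\label{bounded}
i) For $\psi\in M_*^+$ there are contractions $a_n\in M$, tending to $1$ $*$-strongly, such that $\psi(a_n^*\cdot a_n)\le C_n\omega_0$. The bounded vectors form a dense subspace of every correspondence.

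\noindent ii) If $\zeta$ is bounded, then $\tilde\E_\zeta$ extends to a bounded quantum Dirichlet form.
\end{lem}

\begin{proof}
i) Let $\xi_\chi\in L^2_+(M)$ represent $\chi:=\psi+\omega_0$. Let $u_s:=(D\omega_0:D\chi)_s$ be the Connes cocycle and put $a_n:=\int g_n(s)u_s\,ds$. The function $s\mapsto u_s\xi_\chi$ has a bounded continuous extension to $-1/2\le\Im z\le0$, holomorphic inside, with value $\xi_0u_s$ at $s-i/2$. Shifting the contour gives $a_n\xi_\chi=\xi_0b_n$ with $b_n:=\int g_n(s-i/2)u_s\,ds$. Thus $\psi(a_n^*\cdot a_n)\le\|b_n\|^2\omega_0$. Given a vector $\zeta$, take $\psi(a):=(\zeta|a\zeta)+(\zeta|\zeta a)$. The vectors $a_n\zeta a_n^*$ are then bounded and converge to $\zeta$.

ii) The form is bounded because $\|\partial_\zeta x\|\le2C\|i_0(x)\|$. It is $J$-invariant and vanishes at $\xi_0$. Since $\ell\le2C^2\omega_0$, there is $k\in M_+$ with $\ell(a)=(\xi_0|a\xi_0k)$. By \eqref{expand} the form equals $(\xi|\xi k+k\xi-\Psi\xi)$, where the bounded operator $\Psi$ satisfies
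\[
(i_0(b)|\Psi i_0(a))=2(\zeta b|a\zeta)+2(b\zeta|\zeta a),\qquad a,b\in M_0 .
\]
This is nonnegative for $a,b\ge0$, so $\Psi$ preserves $L^2_+(M)$. For $\xi=J\xi$ the supports of $\xi_+$ and $\xi_-$ are orthogonal. Hence the sesquilinear form takes the value $-(\xi_+|\Psi\xi_-)\le0$ at $(\xi_+,\xi_-)$, which is the required inequality for $|\xi|$. The ampliations are the forms of the bounded vectors $\zeta\otimes1\in\HH\otimes L^2(M_n(\C))$, so the same argument applies to them.
\end{proof}

\begin{lem}\label{limit}
Let $\tilde\E$ be a closable form on $i_0(M_0)$ which is the pointwise limit there of quantum Dirichlet forms $\E_n$. Suppose that $\E_n\le C(\G+\|\cdot\|^2)<\infty$ on $i_0(M_0)$, for one constant $C$ and one quantum Dirichlet form $\G$. Then the closure $\E$ of $\tilde\E$ is a quantum Dirichlet form.
\end{lem}

\begin{proof}
By Lemma \ref{core}, $i_0(M_0)$ is a core for $\G$. So the bound extends to the domain of $\G$, for all $\E_n$ and for $\E$, and $\E_n\to\E$ on this domain. If $\xi=J\xi\in i_0(M_0)$, then $|\xi|$ lies in the domain of $\G$, and $\E_n[|\xi|]\le\E_n[\xi]$ passes to the limit. The inequality extends to all $J$-real vectors, since the modulus map is continuous and $\E$ is lower semicontinuous. Clearly $\E\circ J=\E$ and $\E[\xi_0]=0$. The ampliations satisfy the same hypotheses.
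\end{proof}

\begin{thm}[Construction]\label{construction}
For every L\'evy datum $(m,\zeta)$ the form $\tilde\E_{m,\zeta}$ is closable. Its closure $\E_{m,\zeta}$ is a quantum Dirichlet form, and no other quantum Dirichlet form extends $\tilde\E_{m,\zeta}$. In particular, every vector $\zeta$ of every correspondence defines a quantum Dirichlet form $\E_\zeta$.
\end{thm}

\begin{proof}
\emph{Closability.} Define $D:i_0(M_0)\to L^2(\R,f\,ds;\HH)$ by $(Di_0(x))(s):=\partial\sigma_s(x)$. The form is $\|D\xi\|^2+\|DJ\xi\|^2$, so it suffices to show that $D$ is closable. For a bounded vector $\theta\in\HH$ we have $(\theta|\partial_\zeta x)=(x_L^*\theta|\zeta)-(\theta x_R^*|\zeta)$. The relations preceding \eqref{bound} give
\[
|(\theta|\partial x)|\le C_\theta\|(\Delta^{1/2}+\Delta^{-1/2})i_0(x)\| .
\]
Suppose $i_0(x_n)\to0$ and $Di_0(x_n)\to\Theta$. Let $h(s):=g(s)e^{ips}$ with $p\in\R$. Then $h/f\in L^2(f\,ds)$, and $(\Delta^{1/2}+\Delta^{-1/2})\hat h(\ln\Delta)$ is bounded. Therefore
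\[
\int h(s)(\theta|\Theta(s))\,ds=\lim_n(\theta|\partial\sigma_h(x_n))=0 .
\]
By injectivity of the Fourier transform, $(\theta|\Theta(s))=0$ almost everywhere. Bounded vectors are dense, so $\Theta=0$.

\emph{Markovianity for $m=0$.} Write $\zeta=\sum_{k\ge1}\theta_k$ with bounded vectors $\theta_k$ such that $\sum2^k\|\theta_k\|^2<\infty$. By Lemma \ref{bounded} and \eqref{bound}, $\G:=\sum2^k\E_{\theta_k}$ is a quantum Dirichlet form which is finite on $i_0(M_0)$. By the Cauchy--Schwarz inequality, $\E_{\theta_1+\dots+\theta_n}\le\G$. So Lemma \ref{limit} applies.

\emph{Markovianity in general.} Put $r_n(r):=r$ if $|r|\ge1/n$, and $r_n(r):=1/n$ otherwise. Let $\HH^{(n)}$ be $\HH$ with the left action on the summand $\HH_m$ replaced by $\sigma_{r_n(r)}(a)$. Denote its left action by $\cdot_n$. Let $\eta_n(r):=\xi_0/r_n(r)$, and let $\E_n$ be the quantum Dirichlet form of the vector $\eta_n+\zeta\in\HH^{(n)}$. In $\HH^{(n)}$ we have $(\partial_{\eta_n}x)(r)=(\partial_mx)(r_n(r))$. Hence $\E_n\to\tilde\E_{m,\zeta}$ on $i_0(M_0)$ by dominated convergence, and $\|\partial_{\eta_n}x\|^2\le m(\R)\|\ln\Delta\,i_0(x)\|^2$. Since $|r_n(r)-r|\le2$, \eqref{harnack} gives
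\[
\int\|\sigma_s(x_L)\cdot_n\zeta\|^2f(s)\,ds\le e^{4\pi}\int\|\sigma_s(x_L)\zeta\|^2f(s)\,ds .
\]
Let $M$ act on $\HH\otimes L^2(M)$ from the left on the first factor and from the right on the second. Then
\[
\|x_L\zeta\|\le\|\partial_{\zeta\otimes\xi_0}x\|+\|\zeta\|\,\|i_0(x)\|,\qquad\|\zeta x_R\|\le\|x_L\zeta\|+\|\partial_\zeta x\| .
\]
So Lemma \ref{limit} applies with $\G:=\|\ln\Delta\cdot\|^2+\E_\zeta+\E_{\zeta\otimes\xi_0}$. The first summand is a quantum Dirichlet form because its semigroup consists of Gaussian averages of the $\Delta^{is}$.

\emph{Uniqueness.} By Lemma \ref{core} ii), $i_0(M_0)$ is a core for any quantum Dirichlet form extending $\tilde\E_{m,\zeta}$.
\end{proof}

\subsection{Eigenvectors and GNS symmetry}
Recall that the semigroup of a quantum Dirichlet form is GNS symmetric if and only if the form is invariant under all $\Delta^{is}$ (see \cite{W2}).

\begin{thm}[GNS symmetry]\label{GNS}
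i) Let $Y$ be closed, densely defined and affiliated to $M$, with $\xi_0\in D(Y)\cap D(Y^*)$ and $\Delta^{1/2}Y\xi_0=\lambda^2Y\xi_0$. Then $\E^\lambda_Y=\E_\zeta$ for $\zeta:=\Delta^{1/4}Y\xi_0$. This form depends only on $Y\xi_0$ and is GNS symmetric.

\noindent ii) Let $M$ be a factor and $\zeta\in L^2(M)$. Then $\E_\zeta=0$ only if $\zeta\in\C\xi_0$. Moreover, $\E_\zeta$ is GNS symmetric if and only if it is one of the forms in i).
\end{thm}

\begin{proof}
For $\zeta\in L^2(M)$ we have
\begin{equation}\label{cov}
\Delta^{is}\partial_\zeta x=\partial_{\Delta^{is}\zeta}\,\sigma_s(x).
\end{equation}

i) Here $\zeta=\lambda Y\xi_0$ and $JY^*\xi_0=\Delta^{1/2}Y\xi_0=\lambda\zeta$. With $d$ as in \eqref{CZ},
\[
d\,i_0(x)=\lambda Y(\xi_0x_R)-\lambda^{-1}JY^*J(x_L\xi_0)=-\partial_\zeta x .
\]
By \eqref{cov}, $\|\partial_\zeta\sigma_s(x)\|$ does not depend on $s$. So $\tilde\E_\zeta$ is invariant under the modular group, and $\E^\lambda_Y$ extends it. As $\E^\lambda_Y$ is a quantum Dirichlet form by \cite[Theorem 2.5]{CZ}, Theorem \ref{construction} gives $\E^\lambda_Y=\E_\zeta$.

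ii) Since $\partial_{\xi_0}=0$, we consider only vectors $\zeta\perp\xi_0$. Let $\Gamma_\zeta:=(\zeta|\cdot)\zeta+(J\zeta|\cdot)J\zeta$. We claim that $\E_\zeta$ and $\Gamma_\zeta$ determine each other. We have $\ell=\Tr(\Gamma_\zeta\sigma_f(\cdot))$, and polarizing \eqref{expand} gives
\[
\E_\zeta(i_0(b)|i_0(a))=\ell(b_L^*a_L)+\ell(a_Rb_R^*)-2\Tr(\Gamma_\zeta\,aJbJ).
\]
So $\Gamma_\zeta$ determines $\E_\zeta$.

Conversely, let $\mathcal D$ be the $*$-algebra of finite sums $z=\sum a_kJb_kJ$ with $a_k,b_k\in M_0$. It is $\sigma$-weakly dense in $B(L^2(M))$ because $M$ is a factor. If $z\xi_0=z^*\xi_0=0$, then $\sum(a_k)_R(b_k)_R^*=\sum(b_k)_L^*(a_k)_L=0$, so $\E_\zeta$ determines $\Tr(\Gamma_\zeta z)$. Take $z=D_x^*wD_y$, where $w\in\mathcal D$ and $D_x\eta:=x_L\eta-\eta x_R$. We see that $\E_\zeta$ determines all the operators $D_y\Gamma_\zeta D_x^*$.

It remains to check that $\bigcap_x\ker D_x=\C\xi_0$. A vector $\eta$ in this intersection satisfies $x\eta=\eta\sigma_{i/2}(x)$ for $x\in M_0$. Pairing with $\xi_0$ gives $((1-\Delta)x^*\xi_0|\eta)=0$, so $\Delta\eta=\eta$. The operator $x\xi_0\mapsto x\eta$ on $M_0\xi_0$ is then closable and commutes with both actions of $M_0$. Its closure is affiliated to the centre, so it is scalar. This proves the claim, and with it the first assertion.

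If $\E_\zeta$ is GNS symmetric, the claim and \eqref{cov} show that $\Gamma_\zeta$ commutes with all $\Delta^{is}$. It also commutes with $J$ and has rank at most two. Either $\Delta=1$ on its range, and $\zeta$ is fixed by $\Delta$, or its range has an orthonormal basis $\eta,J\eta$ of eigenvectors with distinct eigenvalues. In the second case $\Gamma_\zeta=\Gamma_{c\eta}$ for some $c>0$, so $\E_\zeta=\E_{c\eta}$. Finally, every eigenvector is of the form $Y\xi_0$ with $Y$ as in i), by \cite[Lemma 2.1]{CZ}.
\end{proof}

\section{Characterization of the forms associated to vectors}

To recover a L\'evy datum from a form we let $t\downarrow0$ in Lemma \ref{core}. The vectors $\zeta_t/(2\sqrt t)$ diverge, so they must first be replaced by bounded data. We call two maps $\partial,\partial'$ from $M_0$ into correspondences \emph{equivalent} if $(\partial x|a(\partial x)b)=(\partial'x|a(\partial'x)b)$ for all $x\in M_0$ and $a,b\in M$.

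\begin{prop}[Compactness]\label{compact}
Let $(\E,\F)$ be a quantum Dirichlet form with $i_0(M_0)\subseteq\F$. Suppose that for each $t=1/n$ the map $\partial_{\zeta_t/(2\sqrt t)}$ is equivalent to $\partial_n:=\partial_{m_n}+\partial_{\theta_n}$, where $(m_n,\theta_n)$ are L\'evy data with $\sup_n(m_n(\R)+\|\theta_n\|)<\infty$. Then $\E=\E_{m,\zeta}$ for a L\'evy datum in which $m$ is a weak limit point of $(m_n)$.
\end{prop}

\begin{proof}
Let $A$ be the norm closure of $M_0$. Call a functional on $A$ normal if it is the restriction of an element of $M_*$. Fix a free ultrafilter $\mathcal U$ on $\mathbb N$, and let $\K$ be the Hilbert space ultraproduct of the correspondences of the data. It carries commuting left and right actions of $A$. The vectors whose left and right functionals are both normal form a closed sub-bimodule $\K_0$. On $\K_0$ the actions extend to $M$ and make it a correspondence. Put
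\[
m:=\lim_{\mathcal U}m_n,\qquad\theta:=(\theta_n)_{\mathcal U},\qquad\partial'x:=(\partial_{m_n}x)_{\mathcal U},\qquad\partial x:=\partial'x+x_L\theta-\theta x_R .
\]

For $x,y\in M_0$ and $a,b\in A$, the number $(\partial_{m_n}x|a(\partial_{m_n}y)b)$ is the integral against $m_n$ of a fixed continuous function on $[-1,1]$. Hence $(\partial'x|a(\partial'y)b)=(\partial_mx|a(\partial_my)b)$. So $\partial'$ takes values in $\K_0$, and the correspondence generated by its range embeds in $\HH_m$, with $\partial'$ going to $\partial_m$.

We show that $\partial x\in\K_0$ as well. Let $\phi(a):=(\partial x|a\,\partial x)$ for $a\in A$. Expand $(\partial_{\zeta_t}x|a\,\partial_{\zeta_t}x)$ by means of \eqref{stine}. The resulting expression vanishes if $T_t$ is replaced by $1$. Dividing by $t$ and passing to the limit, we get for $a\in M_0$
\[
4\phi(a)=\E(i_0(x_R^*)|i_0(x_L^*a))+\E(i_0(x_R)|i_0(ax_L))-\E(i_0(x_Rx_R^*)|i_0(a)).
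\]
For $b,c\in M_0$, the map $a\mapsto i_0(b\sigma_g(a)c)$ is bounded from $M$ to $\F$ by Lemma \ref{core} iii). It is continuous from the $\sigma$-weak topology to the weak topology of $L^2(M)$, hence, on the unit ball, to the weak topology of $\F$. Thus $\phi\circ\sigma_g$ is normal. So is $\int_0^1\phi\circ\sigma_s\,ds$, which is positive and dominated by a multiple of $\phi\circ\sigma_g$. By Lemma \ref{normal} in the Appendix, $\phi$ is normal. The right functional of $\partial x$ is the left functional of $\partial x^*$, because $(\zeta_t|a\zeta_tb)$ is symmetric in $a$ and $b$. Hence $\partial x\in\K_0$.

Let $\zeta$ be the projection of $\theta$ onto $\K_0$. Then $\partial=\partial'+\partial_\zeta$. After adding a direct summand to $\K_0$, we may assume that it contains $\HH_m$ and that $\partial'=\partial_m$. By \eqref{bound}, the functions $s\mapsto\|\partial_n\sigma_s(x)\|$ are uniformly bounded and equicontinuous. So the limit along $\mathcal U$ commutes with integration against $f$, and on $i_0(M_0)$ we have $\tilde\E_{m,\zeta}=\lim_n\E^{1/n}=\E$. Theorem \ref{construction} gives $\E=\E_{m,\zeta}$.
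\end{proof}

\begin{thm}[Characterization]\label{inner}
A quantum Dirichlet form $\E$ equals $\E_\zeta$, for some vector $\zeta$ of some correspondence, if and only if there is $\psi\in M_*^+$ such that
\begin{equation}\label{dom}
\E[i_0(x)]\le\psi(x_L^*x_L)+\psi(x_Rx_R^*),\qquad x\in M_0 .
\end{equation}
\end{thm}

\begin{proof}
The form $\E_\zeta$ satisfies \eqref{dom} with $\psi=2\ell$. Conversely, assume \eqref{dom}. Fix $t>0$, and let $\HH$ be the correspondence containing $\zeta_t$. Let $M$ act on $L^2(\R,f\,ds;\HH)$ by $(a\Theta b)(s):=\sigma_s(a)\Theta(s)\sigma_s(b)$, and let $Z$ be the constant function $\zeta_t/(2\sqrt t)$. Put $\mathcal P:=\{(a,b)\in M^2:a\xi_0=\xi_0b\}$. Then
\begin{equation}\label{pairs}
\|aZ-Zb\|^2\le\psi(a^*a)+\psi(bb^*),\qquad(a,b)\in\mathcal P .
\end{equation}
For the pairs $(x_L,x_R)$ this follows from Lemma \ref{core} and $\E^t\le\E$. A general pair is the bounded $*$-strong limit of the pairs $(\sigma_{g_n}(a),\sigma_{g_n}(b))$, which are of that form.

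Call a finite family $(a_k,b_k)$ in $\mathcal P$ \emph{balanced} if $\sum a_k^*a_k=\sum b_kb_k^*=1$. Such a family defines a contraction $V\Theta:=\sum a_k^*\Theta b_k$, and
\begin{equation}\label{balanced}
2\Re(\Theta|\Theta-V\Theta)=\sum_k\|a_k\Theta-\Theta b_k\|^2 .
\end{equation}
Since $\mathcal P$ is an algebra, these contractions form a convex semigroup. Let $Z_0$ be the element of least norm in the closure of the orbit of $Z$. It is fixed by every $V$. By \eqref{pairs} and \eqref{balanced},
\[
\|Z-Z_0\|^2\le2\Re(Z|Z-Z_0)\le2\psi(1).
\]

Every $(a,b)\in\mathcal P$ with $a^*a+bb^*\le1/2$ belongs to a balanced family. We see this by a completion used for matrices in \cite{GCDK}. Put $e:=(1-a^*a-bb^*)^{1/2}$. The vector $e\xi_0$ is cyclic and separating, so by polar decomposition there is a unitary $u\in M$ with $ue\xi_0\in L^2_+(M)$. For $c:=ue$ we get $c\xi_0=Jc\xi_0=\xi_0c^*$. The family $(a,b),(b^*,a^*),(c,c^*)$ is balanced.

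By \eqref{balanced} and scaling, $x_LZ_0=Z_0x_R$ for all $x\in M_0$. Apply this to $\sigma_q(x)$ for rational $q$, and use continuity in $q$. It follows that, for each $x$, the equality $x_LZ_0(s)=Z_0(s)x_R$ holds in $\HH$ for almost all $s$. Therefore $\theta:=\int(Z-Z_0)(s)f(s)\,ds$ satisfies $\partial_\theta=\partial_{\zeta_t/(2\sqrt t)}$ and $\|\theta\|^2\le2\psi(1)$. Proposition \ref{compact} now applies with $m_n=0$.
\end{proof}

\begin{rem}
Condition \eqref{dom} holds if $\E[\xi]\le\|K\xi\|^2+\|KJ\xi\|^2$ on $i_0(M_0)$, for a closed operator $K$ affiliated to $M$ with $\xi_0\in D(K)$. One takes $\psi(a):=(K\xi_0|(K\xi_0)a)$. Bounded forms are the case of a scalar $K$.
\end{rem}

\section{Lipschitz vectors of correspondences over type III$_1$ factors}

Without \eqref{dom}, the vector $\zeta_t$ need not lie within $O(\sqrt t)$ of a vector $\eta$ with $\partial_\eta=0$. We shall approximate it by vectors of a larger class.

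\begin{defn}
A vector $\eta$ of a correspondence $\HH$ is \emph{Lipschitz}, with constant $C$, if $\|[a,\eta]\|\le C\|[a,\xi_0]\|$ for all $a\in M$. These vectors form a linear subspace $\Lip(\HH)$. For any $\zeta\in\HH$ we put
\[
\varepsilon(\zeta):=\inf_{\delta>0}\,\sup\bigl\{\|[u,\zeta]\|:u\in M\text{ unitary},\ \|[u,\xi_0]\|\le\delta\bigr\}.
\]
\end{defn}

The next lemma holds for every $M$. It is in the spirit of the Maurey--Nikishin factorization theorem.

\begin{lem}\label{nikishin}
The distance from $\zeta$ to $\Lip(\HH)$ is at most $\varepsilon(\zeta)$.
\end{lem}

\begin{proof}
Fix $\varepsilon>\varepsilon(\zeta)$. Since $\|[u,\zeta]\|\le2\|\zeta\|$, there is $C$ such that
\begin{equation}\label{uc}
\|[u,\zeta]\|^2\le\varepsilon^2+C\|[u,\xi_0]\|^2\qquad\text{for all unitaries }u\in M .
\end{equation}
Let $\nu$ be a finitely supported positive measure on the unitary group. On any correspondence put $\Ad u\,\eta:=u\eta u^*$ and
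\[
L_\nu:=\int(2-\Ad u-\Ad u^*)\,d\nu(u),\qquad\text{so that}\qquad(\eta|L_\nu\eta)=\int\|[u,\eta]\|^2d\nu(u).
\]
The Neumann series shows that $(1+L_\nu)^{-1}=\int\Ad u\,dp(u)$, where $p$ is a discrete probability measure depending only on $\nu$. Hence
\[
\min_\eta\bigl\{\|\zeta-\eta\|^2+(\eta|L_\nu\eta)\bigr\}=(\zeta|\zeta-(1+L_\nu)^{-1}\zeta)=\frac12\int\|[u,\zeta]\|^2dp(u).
\]
The minimum is attained at $(1+L_\nu)^{-1}\zeta$, which lies in the closed ball $B$ of radius $\|\zeta\|$. The same identity in $L^2(M)$ gives $\frac12\int\|[u,\xi_0]\|^2dp\le(\xi_0|L_\nu\xi_0)$. Integrating \eqref{uc} against $p$, we find that
\[
\Phi(\eta,\nu):=\|\zeta-\eta\|^2+\int\bigl(\|[u,\eta]\|^2-C\|[u,\xi_0]\|^2\bigr)d\nu(u)
\]
satisfies $\min_{\eta\in B}\Phi(\eta,\nu)\le\varepsilon^2$ for every $\nu$.

The ball $B$ is convex and weakly compact. The function $\Phi$ is convex and weakly lower semicontinuous in $\eta$, and affine in $\nu$. By the minimax theorem \cite{Fan}, a single $\eta\in B$ satisfies $\Phi(\eta,\nu)\le\varepsilon^2$ for all $\nu$. Taking $\nu=0$ gives $\|\zeta-\eta\|\le\varepsilon$. Taking large multiples of a point mass gives $\|[u,\eta]\|^2\le C\|[u,\xi_0]\|^2$ for every unitary $u$. Differentiating along $u=e^{ita}$ gives the same for self-adjoint $a$. As $\|[a^*,\xi_0]\|=\|[a,\xi_0]\|$ for all $a\in M$, the vector $\eta$ is Lipschitz with constant $2\sqrt C$.
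\end{proof}

In the rest of this section $M$ is a type III$_1$ factor. We use the Connes--St\o rmer theorem: on a $\sigma$-finite type III$_1$ factor, the unitary orbit of any normal state is norm dense in the set of normal states (\cite{CoS}; see \cite{HS} for nonseparable preduals). We also use the Powers--St\o rmer inequality $\|\xi_\psi-\xi_\chi\|^2\le\|\psi-\chi\|$ for the vectors of $L^2_+(M)$ representing $\psi,\chi\in M_*^+$ \cite{Haa}.

\begin{lem}\label{transitive}
Let $p,q$ be nonzero projections commuting with $\xi_0$, and let $\lambda>0$ satisfy $\lambda^2\omega_0(q)\le\omega_0(p)$. There are $v_n\in pMq$ with $v_n^*v_n=q$ and $\xi_0v_n-\lambda v_n\xi_0\to0$.
\end{lem}

\begin{proof}
Choose $w\in pMq$ with $w^*w=q$ and $e:=p-ww^*\ne0$. Choose $c\ge0$ such that the positive vector $\xi_1:=\lambda w\xi_0w^*+c\,e\xi_0e$ has the same norm as $p\xi_0$. By the two results just recalled, there are unitaries $u_n\in pMp$ with $u_n\xi_1u_n^*\to p\xi_0$. Since $\xi_1w=\lambda w\xi_0$, we may take $v_n:=u_nw$.
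\end{proof}

For $s\ge0$, an \emph{$s$-sequence} is a sequence of isometries $v_n\in M$ with $\xi_0v_n-e^{-s/2}v_n\xi_0\to0$. Such sequences exist by the lemma. The following construction is modelled on the bicentralizer flow of \cite{AHHM}.

\begin{lem}\label{flow}
For $\eta\in\Lip(\HH)$ the limit $R_s\eta:=\lim_nv_n^*\eta v_n$ exists and is the same for all $s$-sequences. The maps $R_s$ form a semigroup of contractions of $\Lip(\HH)$, with $R_0=1$. If $\eta$ has constant $C$, then
\begin{equation}\label{key}
\|a\eta-(R_s\eta)a\|\le C\|a\xi_0-e^{-s/2}\xi_0a\|,\qquad a\in M .
\end{equation}
\end{lem}

\begin{proof}
Let $(v_n)$ and $(w_n)$ be $s$-sequences. Applying $J$ gives $w_n^*\xi_0-e^{-s/2}\xi_0w_n^*\to0$. For $a\in M$ we therefore have
\[
[v_naw_n^*,\xi_0]=e^{-s/2}v_n[a,\xi_0]w_n^*+o(1),\qquad v_n^*[v_naw_n^*,\eta]w_n=a\,w_n^*\eta w_n-v_n^*\eta v_n\,a .
\]
So $\limsup_n\|a\,w_n^*\eta w_n-v_n^*\eta v_n\,a\|\le C\|[a,\xi_0]\|$. Take $a=1$ and note that subsequences of $s$-sequences are $s$-sequences. This shows that $(v_n^*\eta v_n)$ is Cauchy and that its limit does not depend on $(v_n)$. For general $a$ the inequality shows that $R_s\eta$ is Lipschitz.

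The product of an $s$-sequence and an $s'$-sequence is an $(s+s')$-sequence, which gives the semigroup law. Finally, \eqref{key} follows from
\[
v_n^*[v_na,\eta]=a\eta-v_n^*\eta v_na,\qquad[v_na,\xi_0]=v_n(a\xi_0-e^{-s/2}\xi_0a)+o(1).\qedhere
\]
\end{proof}

\begin{prop}\label{scalar}
$\Lip(L^2(M))=\C\xi_0$.
\end{prop}

\begin{proof}
The space $\Lip(L^2(M))$ is invariant under $J$ and $\Delta^{it}$. Since $\sigma_t$ preserves $s$-sequences, $R_s$ commutes with $\Delta^{it}$. Extend $R_s$ by continuity to the closure of this space, and by zero on the orthogonal complement. It becomes a contraction of $L^2(M)$ commuting with the spectral projections of $\Delta$.

Let $\eta$ be Lipschitz with constant $C$, and let $\lambda=e^{-s/2}\in(0,1)$. Apply \eqref{key} to $a^*$ and pair with $\xi_0$. For $\theta=a\xi_0$, and hence for all $\theta\in D(\Delta^{1/2})$, we obtain
\[
|(\theta|\eta)-(\Delta^{1/2}\theta|R_s\eta)|\le C\|(\Delta^{1/2}-\lambda)\theta\| .
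\]
Take $\theta:=1_{(\lambda-\delta,\lambda]}(\Delta^{1/2})\eta$. Then $(\theta|\eta)=\|\theta\|^2$, while
\[
|(\Delta^{1/2}\theta|R_s\eta)|=|(\Delta^{1/2}\theta|R_s\theta)|\le\lambda\|\theta\|^2 .
\]
Hence $\|\theta\|\le C\delta/(1-\lambda)$. For $\lambda_0<1$, divide $(0,\lambda_0]$ into $n$ equal intervals. Summing squares gives
\[
\|1_{(0,\lambda_0]}(\Delta^{1/2})\eta\|^2\le\frac{C^2}{n(1-\lambda_0)^2}\longrightarrow0 .
\]
The same holds for $J\eta$, so $\Delta\eta=\eta$.

If the proposition were false, there would be a nonzero Lipschitz vector $\eta=J\eta$ orthogonal to $\xi_0$. Both $\eta_+$ and $\eta_-$ are then nonzero. Their supports $p$ and $q$ are fixed by $\sigma$, so they commute with $\xi_0$. Changing the sign of $\eta$ if necessary, assume $\omega_0(q)\le\omega_0(p)$. Take $v_n$ from Lemma \ref{transitive} with $\lambda=1$, so that $[v_n,\xi_0]\to0$. Since $(v_n\eta_-|\eta_+v_n)=(v_n\eta_-v_n^*|\eta_+)\ge0$, we have
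\[
\|[v_n,\eta]\|=\|v_n\eta_-+\eta_+v_n\|\ge\|\eta_-\|>0 .
\]
This contradicts the Lipschitz property.
\end{proof}

\begin{thm}\label{modular}
For every Lipschitz vector $\eta$ of a correspondence over a type III$_1$ factor there is a finite positive measure $\mu$ on $\R$ such that
\[
(\eta b|a\eta)=\int_\R(\xi_0b|\sigma_r(a)\xi_0)\,d\mu(r),\qquad a,b\in M .
\]
Thus $\overline{{\rm span}}\,M\eta M$ embeds in $\HH_\mu$, with $\eta$ going to the constant function $\xi_0$.
\end{thm}

\begin{proof}
Let $\psi$ be the left or the right functional of $\eta$. The corresponding functional of $u\eta u^*$ is $\psi(u^*\cdot u)$, which is represented by $u\xi_\psi u^*$. The Powers--St\o rmer inequality gives $\|[u,\xi_\psi]\|^2\le2\|\eta\|\,\|[u,\eta]\|$. So $\varepsilon(\xi_\psi)=0$, and $\xi_\psi\in\C\xi_0$ by Lemma \ref{nikishin} and Proposition \ref{scalar}. By polarization,
\begin{equation}\label{marginal}
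(\eta|a\eta')=(\eta|\eta'a)=(\eta|\eta')\,\omega_0(a),\qquad\eta,\eta'\in\Lip(\HH).
\end{equation}
In particular $\|R_s\eta\|\le\lim_n\|\eta v_n\|=e^{-s/2}\|\eta\|$, so the maps $e^{s/2}R_s$ are contractions.

Assume $\|\eta\|=1$. For $s\ge0$ put $c(s):=e^{s/2}(\eta|R_s\eta)$ and $c(-s):=\overline{c(s)}$. By \eqref{marginal} there is a contraction $T$ of $L^2(M)$ with $(\xi_0b|Ta\xi_0)=(\eta b|a\eta)$. Also $(\eta b|(R_s\eta)a)=e^{-s/2}c(s)(\xi_0b|\xi_0a)$. Pairing \eqref{key} with $\eta b$, we obtain
\[
\|Ta\xi_0-c(s)e^{-s/2}\Delta^{1/2}a\xi_0\|\le C\|(1-e^{-s/2}\Delta^{1/2})a\xi_0\| .
\]
Since $|c(s)|\le1$, it follows that
\begin{equation}\label{Tc}
\|(T-c(s))\theta\|\le(C+1)\|(1-e^{-s/2}\Delta^{1/2})\theta\|,\qquad\theta\in D(\Delta^{1/2}),\ s\ge0 .
\end{equation}
The spectrum of $\ln\Delta$ is $\R$. Testing \eqref{Tc} on approximate eigenvectors gives $|c(s)-c(s')|\le(C+1)|1-e^{(s'-s)/2}|$ for $s,s'\ge0$. So $c$ is locally Lipschitz.

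Let $\theta$ have spectral support in $[0,N)$ for $\ln\Delta$. Divide this interval into $n$ equal parts, and let $\theta=\sum\theta_k$ be the corresponding orthogonal decomposition. By \eqref{Tc},
\[
\|(T-c(\ln\Delta))\theta\|\le\frac{C_N}{n}\sum_k\|\theta_k\|\le\frac{C_N}{\sqrt n}\|\theta\|\longrightarrow0 .
\]
To treat the negative spectrum, let $S:=J\Delta^{1/2}$. Its adjoint is the closure of $\xi_0b\mapsto\xi_0b^*$. The identity $(\eta b|a\eta)=(a^*\eta|\eta b^*)$ says that $(\xi_0b|Ta\xi_0)=(Ta^*\xi_0|\xi_0b^*)$. Hence $TS\subseteq ST$. If $\theta$ has compact spectral support in $(-\infty,0]$, then
\[
T\theta=STS\theta=S\,c(\ln\Delta)S\theta=\bar c(-\ln\Delta)\theta=c(\ln\Delta)\theta .
\]
Thus $T=c(\ln\Delta)$.

For a contraction $V$, the Hermitian extension of $k\mapsto(\eta|V^k\eta)$ is positive definite on $\mathbb Z$, because $V$ has a unitary dilation. So $c$ is positive definite on each $n^{-1}\mathbb Z$, and by continuity on $\R$. By Bochner's theorem, $T=\int\Delta^{ir}d\mu(r)$ for a probability measure $\mu$.
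\end{proof}

\section{The L\'evy--Khintchine formula on type III$_1$ factors}

The generator of $\E_{m,0}$ is the function $p\mapsto\int4r^{-2}(1-\cos rp)\,dm(r)$ of $\ln\Delta$. This function is the exponent of a symmetric L\'evy process on $\R$ with jumps of size at most one. The next theorem says that on a type III$_1$ factor such motion along the modular flow is all that has to be added to a vector.

\begin{thm}[L\'evy--Khintchine formula]\label{LK}
Let $M$ be a type III$_1$ factor and $\omega_0$ any faithful normal state. A quantum Dirichlet form $(\E,\F)$ satisfies $i_0(M_0)\subseteq\F$ if and only if $\E=\E_{m,\zeta}$ for some L\'evy datum $(m,\zeta)$.
\end{thm}

\begin{proof}
The forms $\E_{m,\zeta}$ are finite on $i_0(M_0)$ by construction. Conversely, suppose $i_0(M_0)\subseteq\F$. By Lemma \ref{core} iii),
\[
\kappa:=\sup\{\E[i_0(\sigma_g(a))]:a\in M,\ \|a\|\le1\}<\infty .
\]
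For an $s$-sequence we have $(\Delta^{1/2}-e^{-s/2})v_n\xi_0\to0$. By the Spectral Theorem,
\begin{equation}\label{approx}
h(\ln\Delta)v_n\xi_0-h(-s)v_n\xi_0\to0
\end{equation}
for every bounded continuous $h$, and also for $h(p)=e^{p/4}$.

Fix $t>0$. Let $u_n$ be unitaries with $[u_n,\xi_0]\to0$. By \eqref{approx} with $s=0$, both $i_0(u_n)$ and $i_0(\sigma_g(u_n))$ differ by $o(1)$ from the unit vector $u_n\xi_0$. So \eqref{stine} gives
\[
\|[u_n,\zeta_t]\|^2=2-2(i_0(u_n)|T_ti_0(u_n))=2t\,\E^t[i_0(\sigma_g(u_n))]+o(1)\le2t\kappa+o(1).
\]
Hence $\varepsilon(\zeta_t)^2\le2t\kappa$. By Lemma \ref{nikishin} we may write
\[
\zeta_t/(2\sqrt t)=\eta_t+\theta_t,\qquad\eta_t\text{ Lipschitz},\qquad\|\theta_t\|^2\le\kappa+1 .
\]
By Theorem \ref{modular}, after adding a direct summand, the correspondence contains some $\HH_{\mu_t}$ in which $\eta_t$ is the constant function $\xi_0$. Then $(\partial_{\eta_t}x)(r)=(\Delta^{ir}-1)i_0(x)$, so that
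\[
\E_{\eta_t}[\xi]=2(\xi|\Psi_t(\ln\Delta)\xi),\qquad\Psi_t(p):=\int|e^{irp}-1|^2d\mu_t(r).
\]

On $i_0(M_0)$ we have $\E_{\eta_t}\le2\E+2\E_{\theta_t}$. By \eqref{bound}, the right side is bounded on $\{i_0(\sigma_g(a)):\|a\|\le1\}$ by a constant $C$ independent of $t$. Let $a$ run through an $s$-sequence. As $\Psi_t$ is even, bounded and continuous, \eqref{approx} yields $2e^{-s/2}\hat g(s)^2\Psi_t(s)\le C$. So the functions $\Psi_t$ are uniformly bounded on $[0,1]$. The integral $\int_0^1|e^{irs}-1|^2ds=2(1-r^{-1}\sin r)$ is at least a constant multiple of $\min(r^2,1)$. Therefore
\begin{equation}\label{levy}
\sup_{t>0}\int\min(r^2,1)\,d\mu_t(r)<\infty .
\end{equation}

Split $\HH_{\mu_t}$ and $\eta_t$ according to the sets $\{0\}$, $\{|r|>1\}$ and $\{0<|r|\le1\}$. The first component of $\eta_t$ contributes nothing to $\partial_{\eta_t}$. The second has norm bounded independently of $t$, by \eqref{levy}, and we add it to $\theta_t$. For the third put $dm_t:=1_{\{0<|r|\le1\}}r^2d\mu_t$. Division by $r$ is an isomorphism of the third summand onto $\HH_{m_t}$, and it carries the third component of $\partial_{\eta_t}$ to $\partial_{m_t}$. By \eqref{levy} the masses $m_t(\R)$ are bounded. Proposition \ref{compact} completes the proof.
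\end{proof}

\begin{ex}[The measure cannot be omitted]
On a type III$_1$ factor the form $\E_{\delta_0,0}[\xi]=2\|\ln\Delta\,\xi\|^2$ is not one of the $\E_\zeta$. Suppose that it satisfies \eqref{dom}. Let $s:=\ln N$, and choose isometries $w_1,\dots,w_N$ with $\sum w_jw_j^*=1$. Argue as in Lemma \ref{transitive} with $\xi_1:=N^{-1/2}\sum w_j\xi_0w_j^*$. This gives $s$-sequences $(v_{j,n})_n$ with $\sum_jv_{j,n}v_{j,n}^*=1$.

Put $h(u):=g(u)e^{isu}$, $a_{j,n}:=\sigma_h(v_{j,n})$ and $b_{j,n}:=\sigma_{i/2}(a_{j,n})$. These pairs are of the form $(x_L,x_R)$, and $\|a_{j,n}\|\le1$. By \eqref{approx}, $\|\ln\Delta\,a_{j,n}\xi_0\|\to s$ and
\[
\xi_0b_{j,n}=a_{j,n}\xi_0=\sqrt N\,\xi_0v_{j,n}+o(1).
\]
So the bounded sequence $b_{j,n}^*-\sqrt Nv_{j,n}^*$ tends strongly to zero. Summing \eqref{dom} over $j$ and letting $n\to\infty$ gives $(\ln N)^2\le\psi(1)$, which fails for large $N$.
\end{ex}

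\begin{ex}[The formula fails in type I]
Let $M=B(\ell^2)$, with matrix units $e_{jk}$, $j,k\ge0$. Let $\omega_0$ have diagonal density $\rho$ with entries $\rho_k=c\,e^{-2^k}$. On Hilbert--Schmidt matrices put
\[
\E[\xi]:=\sum_{j,k}|\rho_j^{-1}-\rho_k^{-1}|^2|\xi_{jk}|^2 .
\]
This is a quantum Dirichlet form, since its semigroup consists of Gaussian averages of the maps $\Ad e^{is\rho^{-1}}$. We have $|\rho_j^{-1}-\rho_k^{-1}|\le c^{-1}e^{2|2^j-2^k|}$. Hence $\E[\xi]\le c^{-2}\|(\Delta^2+\Delta^{-2})\xi\|^2$, and $\E$ is finite on $i_0(M_0)$.

If $x_L=e_{0k}$, then $\|x_R\|\le\|x_L\|=1$, whereas $\E[i_0(x)]=\rho_k(\rho_k^{-1}-\rho_0^{-1})^2$ tends to infinity with $k$. By \eqref{bound}, $\E$ is not one of the $\E_{m,\zeta}$.
\end{ex}

\section{Appendix}

\subsection{Normality of a functional with a normal modular average}
As in Section 3, $A$ is the norm closure of $M_0$. The group $\sigma$ is pointwise norm continuous on $A$. By the Kaplansky Density Theorem, the normal functionals form a norm closed subspace of $A^*$.

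\begin{lem}\label{normal}
Let $\phi$ be a positive functional on $A$. If $\int_0^1\phi\circ\sigma_s\,ds$ is normal, then so is $\phi$.
\end{lem}

\begin{proof}
Let $(\pi,H,\Omega)$ be the GNS triple of $\phi$. Let $A$ act on $L^2([0,1];H)$ by $(\Pi(a)\Theta)(w):=\pi(\sigma_w(a))\Theta(w)$. By hypothesis, the subrepresentation generated by the constant function $\Omega$ extends to a normal representation of $M$. By Lemma \ref{bounded} i), this function is a limit of vectors $\Theta$ satisfying $\|\Pi(a)\Theta\|\le C_\Theta\|a\xi_0\|$ for all $a\in A$. The vectors $\theta:=\int_0^1\Theta(w)\,dw$ then approximate $\Omega$. So it suffices to show that each functional $\phi_\theta:=(\theta|\pi(\cdot)\theta)$ is normal.

For $j\in\mathbb Z$ we have
\[
\begin{split}
\int_j^{j+1}\|\pi(\sigma_s(a))\theta\|^2ds&\le\int_j^{j+1}\!\!\int_0^1\|\pi(\sigma_w(\sigma_{s-w}(a)))\Theta(w)\|^2dw\,ds\\
&\le\int_{j-1}^{j+1}\|\Pi(\sigma_u(a))\Theta\|^2du\le2C_\Theta^2\|a\xi_0\|^2 .
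\end{split}
\]
Choose a Schwartz function $h$ such that $\hat h$ is supported in $[-1,1]$ and $\sum_{k\in\mathbb Z}\hat h(\cdot-k)=1$. Put $h_k(s):=e^{-iks}h(s)$. Since $\phi_\theta$ is Hermitian, the estimate above gives
\[
|\phi_\theta(\sigma_{h_k}(a))|\le\int|h(s)|\,|\phi_\theta(\sigma_s(a))|\,ds\le C\min(\|a\xi_0\|,\|a^*\xi_0\|),
\]
with $C$ independent of $k$. In particular, each $\phi_\theta\circ\sigma_{h_k}$ is normal.

We have $\sigma_{h_k}(a)=\sigma_{h_k}(b)$ for $b:=\sigma_{h_{k-1}+h_k+h_{k+1}}(a)$, and $\|b\|\le3\|h\|_1\|a\|$. The vector $b\xi_0$ has spectral support in $[k-2,k+2]$ for $\ln\Delta$, and $\|b^*\xi_0\|=\|\Delta^{1/2}b\xi_0\|$. Hence $\min(\|b\xi_0\|,\|b^*\xi_0\|)\le e^{1-|k|/2}\|b\|$. Applying the last displayed estimate to $b$, we get $\|\phi_\theta\circ\sigma_{h_k}\|\le C'e^{-|k|/2}$.

The series $\sum_k\phi_\theta\circ\sigma_{h_k}$ therefore converges in norm to a normal functional. This functional agrees with $\phi_\theta$ on the elements with compact spectrum for $\sigma$, and these are norm dense in $A$.
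\end{proof}

\end{document}
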